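\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathscr A}
\newcommand{\Cb}{\mathscr C_b^1}
\newcommand{\Bb}{\mathscr B_b}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}

\title{\bf A Short Proof of Well-Posedness for a Future Distribution Dependent SDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We give a short proof of F.-Y. Wang's theorem on singular SDEs depending on
future distributions, by a contraction on the drift instead of the law.
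The theorem is recovered as stated when the Lipschitz part of the drift is
bounded. When that part is unbounded the original statement is false, and we
prove it with the localizing balls moving along the flow.
\end{abstract}

\section{Introduction}

The Feynman--Kac formula expresses the solution of a linear parabolic equation
as an expectation over a diffusion process. For a nonlinear equation the
diffusion itself depends on the solution. This leads to the distribution
dependent SDEs of McKean \cite{MC}, and to forward-backward SDEs, see
\cite{PP,MPY}. More recently Wang \cite{W22,W} introduced SDEs whose drift
depends on the laws of the solution started at later times. Related equations
are studied by Hao, R\"ockner and Zhang \cite{HRZ}.

Fix $d,m\in\mathbb N$ and $T>0$. The PDE behind the model of \cite{W}, for
$u:[0,T]\times\R^d\to\R^m$, is
\begin{equation}\label{PDE}
(\partial_t+L_t+V_t)u_t+F_t(\cdot,u_t,\nabla u_t)\cdot\nabla u_t+g_t=0,
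\qquad u_T=\varphi,
\end{equation}
where $L_t:={\rm tr}\{a_t\nabla^2\}+b_t\cdot\nabla$. The coefficients $a,b,V,g$
are measurable on $[0,T]\times\R^d$, with values in
$\R^{d\otimes d},\R^d,\R,\R^m$ respectively, and
$F:[0,T]\times\R^d\times\R^m\times\R^{d\otimes m}\to\R^d$ is measurable.
To lighten the notation we have reversed time: a coefficient with index $t$ here
has index $T-t$ in \cite{W}, and $\varphi$ is called $u_0$ there.

Let $\sigma:=\sqrt{2a}$, and let $W$ be a $d$-dimensional Brownian motion on a
complete filtered probability space $(\Omega,\{\mathscr F_t\},\Pp)$. The SDE is
\begin{equation}\label{SDE}
\begin{split}
&\dd X_{t,s}^x=\big\{b_s+F_s(\cdot,\psi_s,\nabla\psi_s)\big\}(X_{t,s}^x)\,\dd s
+\sigma_s(X_{t,s}^x)\,\dd W_s,\quad s\in[t,T],\ X_{t,t}^x=x,\\
&\psi_t(x):=\E\bigg[\varphi(X_{t,T}^x)\e^{\int_t^TV_r(X_{t,r}^x)\dd r}
+\int_t^Tg_s(X_{t,s}^x)\e^{\int_t^sV_r(X_{t,r}^x)\dd r}\dd s\bigg].
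\end{split}
\end{equation}

Well-posedness and regularity of \eqref{SDE} are the content of
\cite[Theorem 2.1]{W}. That proof, the only one we know, finds a fixed point
among maps from $\R^d$ to probability measures on a space of two-parameter
paths. It builds a metric out of three distances, proves completeness, and
estimates each distance separately, one of them by Girsanov's theorem. It also
needs a linear PDE theory with singular potential, obtained by another fixed
point argument, and the backward equation for the Feynman--Kac semigroup.

None of these steps is used here. Our unknown is the drift
$\beta=F(\cdot,\psi,\nabla\psi)$, which lies in a fixed ball of a Banach space.
A Duhamel formula turns the potential into a source term. The change of $\psi$
caused by a change of $\beta$ then satisfies one linear identity,
\eqref{KEY} below, and this gives the contraction. The results we quote
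\cite{W21,XXZZ,YZ} concern only classical SDEs and linear equations without
potential. They are also quoted in \cite{W}, and we need them only for $b=0$.

The individual tools are not new. Describing a coupled equation through a
deterministic function is the idea of the four step scheme \cite{MPY}, and
exponentially weighted norms go back to Bielecki \cite{B}. A Duhamel formula
appears in \cite[Lemma 3.3]{W} as a consequence of the backward equation,
whereas we obtain one directly from the Markov property. The treatment of smooth
terminal data in Lemma \ref{L3} follows \cite[Section 3]{W22}. For unbounded $b$
we use the change of variables of Yuan and Zhang \cite{YZ}. Cut-off functions
moving with a growing drift were used by Krylov \cite{K}.

Section 2 contains the statements and explains a necessary correction to
\cite{W}. Three lemmas are given in Section 3, and the theorems are deduced from
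them in Section 4.

\section{Main results}

\subsection{Well-posedness and regularity of \eqref{SDE}}

\begin{defn}
A family $X=(X_{t,s}^x)_{0\le t\le s\le T,\,x\in\R^d}$ solves \eqref{SDE} if
$\psi$ and its weak gradient $\nabla\psi$ exist as measurable functions and, for
each $(t,x)$, the process $X_{t,\cdot}^x$ is continuous and adapted, satisfies
\[
\E\int_t^T\big\{|\sigma_s|^2+|b_s+F_s(\cdot,\psi_s,\nabla\psi_s)|\big\}
(X_{t,s}^x)\,\dd s<\infty,
\]
and obeys the integral form of \eqref{SDE} almost surely.
\end{defn}

Let $\|\cdot\|_\infty$ be the supremum norm and $\Bb$ the space of bounded
measurable functions on $\R^d$. Let $\Cb$ be the space of bounded Lipschitz
functions, with norm $\|f\|_{\Cb}:=\|f\|_\infty+\|\nabla f\|_\infty$, where
$\|\nabla f\|_\infty$ is the Lipschitz constant.

The drift $b$ will be Lipschitz in space. Let $\theta$ be its flow:
$\partial_t\theta_t(z)=b_t(\theta_t(z))$, $\theta_0(z)=z$. We write $\LL_q^p$ for
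the Banach space of measurable functions on $[0,T]\times\R^d$ with
\begin{equation}\label{NORM}
\|f\|_{\LL_q^p}:=\sup_{z\in\R^d}\bigg(\int_0^T
\|1_{B(\theta_t(z),1)}f_t\|_{L^p}^q\,\dd t\bigg)^{1/q}<\infty .
\end{equation}
The maps $\theta_t$ are uniformly bi-Lipschitz, so by a covering argument any
other radius gives an equivalent norm. For $b=0$ this is the space
$\tilde L_q^p$ of \cite{XXZZ,W}, defined with the fixed balls $B(z,1)$. Let
\[
\mathscr K:=\Big\{(p,q)\in(2,\infty)^2:\ \frac dp+\frac2q<1\Big\}.
\]
Fix $(p_0,q_0)\in\mathscr K$, and put $\LL:=\LL_{q_0}^{p_0}$ and
$\|f\|_{\LL(t,s)}:=\|1_{[t,s]}f\|_\LL$. Finally, let
\begin{align*}
k&:=\e^{\int_0^T\|V_t\|_\infty\dd t}
\Big(\|\varphi\|_\infty+\int_0^T\|g_t\|_\infty\dd t\Big)\in[0,\infty],\\
\bar F_t(x)&:=\sup\big\{|F_t(x,r_1,r_2)|:\ |r_1|\le k,\ r_2\in\R^{d\otimes m}\big\}.
\end{align*}
The conditions are those of \cite{W}, read in the norms \eqref{NORM}.

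\begin{enumerate}
\item[$(H_{V,\varphi})$] $\varphi\in\Cb$ and $V\in\LL$.
\item[$(H_{a,b})$] $\sup_t\{|b_t(0)|+\|\nabla b_t\|_\infty\}<\infty$. The matrix
$a$ is symmetric and positive definite, $a$ and $a^{-1}$ are bounded, and $a$ is
uniformly continuous in $x$, uniformly in $t$. Moreover,
$|\nabla a|\le\sum_{i=1}^lf_i$ for some $f_i\in\LL_{q_i}^{p_i}$ with
$(p_i,q_i)\in\mathscr K$.
\item[$(H_{F,g}^0)$] $F(\cdot,0,0)$ and $g$ belong to $\LL$, and for some $K>0$,
\[
|F_t(x,r_1,r_2)-F_t(x,r_1',r_2')|\le K\big\{1\wedge(|r_1-r_1'|+|r_2-r_2'|)\big\}
\]
whenever $|r_1|\vee|r_1'|\le k$.
\end{enumerate}

In particular, $\bar F\le|F(\cdot,0,0)|+K$ belongs to $\LL$. Throughout,
constants may depend on $d,m,T,p_0,q_0$. For a solution $X$, set
\begin{gather*}
P_{t,s}f(x):=\E f(X_{t,s}^x),\qquad
P_{t,s}^Vf(x):=\E\big[f(X_{t,s}^x)\e^{\int_t^sV_r(X_{t,r}^x)\dd r}\big],\\
u_t^V(f):=\int_t^TP_{t,s}^Vf_s\,\dd s.
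\end{gather*}

\begin{thm}\label{T1}
Under $(H_{V,\varphi})$, $(H_{a,b})$ and $(H_{F,g}^0)$ the following hold.
\begin{enumerate}
\item[$(1)$] There is exactly one solution $X$ of \eqref{SDE}.
\item[$(2)$] For all $p\in[1,\infty)$, $t\in[0,T]$ and $x,v\in\R^d$, the limit
$\nabla_vX_{t,\cdot}^x:=\lim_{\delta\downarrow0}
\delta^{-1}(X_{t,\cdot}^{x+\delta v}-X_{t,\cdot}^x)$
exists in $L^p(\Omega\to C([t,T];\R^d),\Pp)$, and
\[
\sup_{t,x}\E\Big[\sup_{s\in[t,T]}|\nabla_vX_{t,s}^x|^p\Big]\le c(p)|v|^p.
\]
\item[$(3)$] For all $t<s$, $x,v\in\R^d$ and $f\in\Bb$, the directional
derivative $\nabla_vP_{t,s}f(x)$ exists and
\[
\nabla_vP_{t,s}f(x)=\frac1{s-t}\,\E\bigg[f(X_{t,s}^x)\int_t^s
\big\langle\sigma_r^{-1}(X_{t,r}^x)\nabla_vX_{t,r}^x,\dd W_r\big\rangle\bigg].
\]
\item[$(4)$] For each $p\in(1,\infty]$ there is $k_p>0$ such that, for $t<s$ and
$f\in C_b^1(\R^d)$,
\[
|\nabla P_{t,s}f|\le k_p\min\Big\{(s-t)^{-1/2}(P_{t,s}|f|^p)^{1/p},\
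(P_{t,s}|\nabla f|^p)^{1/p}\Big\},
\]
with supremum norms on the right when $p=\infty$.
\item[$(5)$] For any $V\in\LL$, not necessarily the one in \eqref{SDE}, there is
$c>0$ depending only on $(H_{a,b})$ and $\|\bar F\|_\LL+\|V\|_\LL$ such that
\begin{align*}
&\|P_{t,s}^Vf\|_{\Cb}\le c\|f\|_{\Cb},&&t\le s,\ f\in\Cb,\\
&\|\nabla P_{t,s}^Vf\|_\infty\le c(s-t)^{-1/2}\|f\|_\infty,&&t<s,\ f\in\Bb,\\
&\|u_t^V(f)\|_{\Cb}+\|\nabla^2u^V(f)\|_{\LL(t,T)}\le c\|f\|_{\LL(t,T)},
&&t\in[0,T],\ f\in\LL.
\end{align*}
\end{enumerate}
\end{thm}

\paragraph{Remark 2.1.}
In \cite[Theorem 2.1]{W} the fixed-ball spaces $\tilde L_q^p$ are used for every
$b$. If $b$ is bounded, then $|\theta_t(z)-z|\le T\|b\|_\infty$, the two norms
are equivalent, and Theorem \ref{T1} is that theorem in full. For arbitrary $b$,
both spaces contain every $f$ with
$\int_0^T\sup_z\|1_{B(z,1)}f_t\|_{L^p}^q\dd t<\infty$. For unbounded $b$ we make
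no claim about coefficients that lie only in $\tilde L_q^p$. The fixed-ball
statement is false in that case, as the next example shows.

\paragraph{Example 2.1.}
Let $d=m=1$, $a=\frac12$, $b_t(x)=x$ and $F=g=0$. Then $X_{0,s}^x=\e^sx+G_s$,
where $G_s:=\int_0^s\e^{s-r}\dd W_r$. For $n\ge1$ let
\[
z_n:=(10\e^T)^n,\qquad f_s^{(n)}:=z_n^{1/q_0}\,1_{B(\e^sz_n,1)}.
\]
The ball $B(\e^sz_n,1)$ moves with speed at least $z_n$, so it meets a given unit
ball for a time at most $4/z_n$. Hence
$\|f^{(n)}\|_{\tilde L_{q_0}^{p_0}}\le2^{1/p_0}4^{1/q_0}$ for all $n$. However,
\[
\int_0^TP_{0,s}f_s^{(n)}(z_n)\,\dd s=\kappa z_n^{1/q_0}\to\infty,\qquad
\kappa:=\int_0^T\Pp(|G_s|\le1)\,\dd s>0.
\]
So with fixed balls the third estimate in (5) fails already for $V=0$, and so
does Krylov's estimate. The hypothesis on $V$ has to be changed too. A unit ball
meets the spatial support of at most one $f^{(n)}$, so
$V:=\sum_nf^{(n)}\in\tilde L_{q_0}^{p_0}$. By Jensen's inequality,
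$P_{0,T}^V1(z_n)\ge\exp(\kappa z_n^{1/q_0})$, which contradicts the first
estimate in (5).

\subsection{Correspondence with \eqref{PDE}}

For $s\in(0,T]$, let $\HH(s)$ consist of the continuous functions $w$ on
$[0,s]\times\R^d$ such that, with weak derivatives,
\[
\sup_{t\le s}\|w_t\|_{\Cb}+\|\nabla^2w\|_{\LL(0,s)}
+\|(\partial_t+b\cdot\nabla)w\|_{\LL(0,s)}<\infty.
\]
Let $\mathscr U$ consist of the continuous functions $u$ on $[0,T]\times\R^d$
with $|u|\le k$, $\sup_t\|u_t\|_{\Cb}<\infty$, and $u\in\HH(s)$ for every $s<T$.

\begin{thm}\label{T2}
Under the conditions of Theorem \ref{T1}, the function $\psi$ in \eqref{SDE} is
the only solution of \eqref{PDE} in $\mathscr U$. It satisfies
$\|\psi_t\|_{\Cb}\le c(\|\varphi\|_{\Cb}+\|g\|_{\LL(t,T)})$ for all $t$, with $c$
depending on the same quantities as in Theorem \ref{T1}(5).
\end{thm}

\paragraph{Remark 2.2.}
This is the counterpart of \cite[Theorem 2.2]{W}, with an adjusted solution
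class. We require $|u|\le k$ because $(H_{F,g}^0)$ says nothing about $F$ for
$|r_1|>k$. Also, $\nabla^2\psi\in\LL$ cannot be expected up to time $T$. Take
$d=1$, $L=\frac12\partial_x^2$, $F=V=g=0$ and $\varphi(x)=|x|\wedge1$. Then
$\|1_{B(0,1)}\partial_x^2\psi_t\|_{L^{p_0}}$ is of order
$(T-t)^{-(1-1/p_0)/2}$, whose $q_0$-th power is not integrable. We do not discuss
\cite[Theorem 2.3]{W}, where $g$ also depends on $u$ and its derivatives.

\section{Some lemmas}

The plan is to freeze the drift. Fix $N\ge0$ and let
$\Gamma:=\{\beta\in\LL:\|\beta\|_\LL\le N\}$, where $\beta$ is $\R^d$-valued. For
$\beta\in\Gamma$, consider the classical SDE
\begin{equation}\label{FR}
\dd X_{t,s}^{\beta,x}=(b_s+\beta_s)(X_{t,s}^{\beta,x})\,\dd s
+\sigma_s(X_{t,s}^{\beta,x})\,\dd W_s,\qquad X_{t,t}^{\beta,x}=x.
\end{equation}
Let $\psi^\beta$ be given by the second line of \eqref{SDE} with $X^\beta$ in
place of $X$. We shall solve $\beta=F(\cdot,\psi^\beta,\nabla\psi^\beta)$. Write
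\[
P_{t,s}^\beta f(x):=\E f(X_{t,s}^{\beta,x}),\quad
R_t^\beta f:=\int_t^TP_{t,s}^\beta f_s\,\dd s,\quad
\A^\beta:=\partial_t+L_t+\beta_t\cdot\nabla,
\]
and for $\lambda\ge1$,
\[
\|f\|_\lambda:=\|\e^{-\lambda(T-\cdot)}f\|_\LL,\qquad
[w]_\lambda:=\sup_{t\in[0,T]}\e^{-\lambda(T-t)}\|w_t\|_{\Cb}.
\]
The norm $\|\cdot\|_\lambda$ is equivalent to $\|\cdot\|_\LL$, and
$\|fw\|_\lambda\le\|f\|_\LL[w]_\lambda$.

The first lemma collects the classical facts that we use.

\begin{lem}\label{L1}
Assume $(H_{a,b})$. The following hold for all $\beta\in\Gamma$, with constants
depending only on $(H_{a,b})$, $N$ and, where it occurs, the exponent $p$.
\begin{enumerate}
\item[$(1)$] The SDE \eqref{FR} has a unique solution for each $(t,x)$, and these
solutions form a Markov family. Assertions $(2)$--$(4)$ of Theorem \ref{T1} hold
for $X^\beta$ and $P^\beta$, and for $t<s$,
\begin{equation}\label{GR}
\|P_{t,s}^\beta h\|_{\Cb}\le c\|h\|_{\Cb},\qquad
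\|\nabla P_{t,s}^\beta h\|_\infty\le c(s-t)^{-1/2}\|h\|_\infty,
\end{equation}
for $h\in\Cb$ and $h\in\Bb$ respectively.
\item[$(2)$] For some increasing function $\Psi$ and all $f\in\LL$,
\begin{equation}\label{KH}
\E\int_t^T|f_s|(X_{t,s}^{\beta,x})\,\dd s\le c\|f\|_\LL,\qquad
\E\,\e^{\int_t^T|f_s|(X_{t,s}^{\beta,x})\dd s}\le\Psi(\|f\|_\LL).
\end{equation}
Moreover, for $w\in\HH(s)$ and $t\le s$,
\begin{equation}\label{ITO}
w_t=P_{t,s}^\beta w_s-\int_t^sP_{t,r}^\beta(\A^\beta w)_r\,\dd r.
\end{equation}
\item[$(3)$] For $f\in\LL$ we have $R^\beta f\in\HH(T)$ and
$\A^\beta R^\beta f=-f$. There are $c_0,\eps>0$ such that for all $\lambda\ge1$,
\begin{equation}\label{RES}
[R^\beta f]_\lambda\le c_0\lambda^{-\eps}\|f\|_\lambda,\qquad
\|\nabla^2R^\beta f\|_\LL\le c_0\|f\|_\LL.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $b=0$ these facts are known. They hold for any square matrix $\sigma$
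such that $a=\frac12\sigma\sigma^*$ is as in $(H_{a,b})$ and $|\nabla\sigma|$ is
bounded by a sum of the same kind as $|\nabla a|$.

Assertion (1) is \cite[Theorem 2.1]{W21}. The constants are uniform in $\beta$ by
\cite[Remark 2.1]{W21}. They involve $\sigma$ only through the bounds just
mentioned, so they are also uniform in $t$, as recorded in the proof of
\cite[Theorem 2.1]{W22}. The bound by $(P_{t,s}^\beta|\nabla f|^p)^{1/p}$ follows
from the moment bound on $\nabla_vX^\beta$, the chain rule and H\"older's
inequality. By mollification it gives the first estimate in \eqref{GR}.

Assertion (2) consists of the estimates of Krylov and Khasminskii and the
generalized It\^o formula, see \cite[Lemma 4.1]{XXZZ} and
\cite[Theorem 3.1, Lemma 3.3]{YZ}.

For (3) we use \cite[Theorem 3.1]{XXZZ}, see also \cite[Theorem 2.1]{YZ}. For
$\lambda\ge1$, the problem $(\A^\beta-\lambda)v=-\e^{-\lambda(T-\cdot)}f$,
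$v_T=0$, has a solution with
\[
\lambda^{1-\frac\alpha2-\frac1{q_0}}\sup_t\|v_t\|_{\tilde H^{\alpha,p_0}}
+\|\partial_tv\|_\LL+\|\nabla^2v\|_\LL\le c\|f\|_\lambda,
\qquad 0\le\alpha<2-\tfrac2{q_0}.
\]
Here $\tilde H^{\alpha,p_0}$ is the uniformly local Bessel potential space. As
$(p_0,q_0)\in\mathscr K$, we can fix $\alpha>1+d/p_0$ in this range, so that
$\tilde H^{\alpha,p_0}$ embeds in $\Cb$. Then
$w:=\e^{\lambda(T-\cdot)}v\in\HH(T)$ solves $\A^\beta w=-f$, $w_T=0$, and
$w=R^\beta f$ by \eqref{ITO}. This gives \eqref{RES} with
$\eps=1-\frac\alpha2-\frac1{q_0}$, the Hessian bound being the case $\lambda=1$.

(b) A general $b$ is removed by a change of variables. Let $\bar b_t:=b_t*\rho$
for a fixed mollifier $\rho$, let $\phi$ be the flow of $\bar b$, and put
$\chi_t:=\phi_t^{-1}$ and $J:=\nabla\chi$. The functions $b-\bar b$ and
$\phi-\theta$ are bounded, as are the first two spatial derivatives of $\phi$ and
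$\chi$. Therefore $f\mapsto f\circ\phi:=(f_t\circ\phi_t)_t$ is an isomorphism of
$\LL_q^p$ onto $\tilde L_q^p$.

Since $(\partial_t+\bar b\cdot\nabla)\chi=0$, It\^o's formula shows that $X$
solves \eqref{FR} if and only if $Y_s:=\chi_s(X_s)$ solves the SDE with diffusion
coefficient and drift
\[
\hat\sigma:=(J\sigma)\circ\phi,\qquad
\hat\beta:=\big\{J(b-\bar b+\beta)+{\rm tr}(a\nabla^2\chi)\big\}\circ\phi.
\]
These are covered by (a), with bounds depending only on $(H_{a,b})$ and $N$. The
map $w\mapsto w\circ\phi$ takes $\HH(s)$ onto the same class for $b=0$, and
\[
(\A^\beta w)\circ\phi=\big\{\partial_t
+\tfrac12{\rm tr}(\hat\sigma\hat\sigma^*\nabla^2)
+\hat\beta\cdot\nabla\big\}(w\circ\phi).
\]
So well-posedness, the gradient estimates, and assertions (2) and (3) of the
lemma pass from $Y$ to $X$.

It remains to transfer the derivatives. We have
$X_{t,s}^x=\phi_s(Y_{t,s}^y)$ with $y=\chi_t(x)$, and
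$\chi_t(x+\delta v)=y+\delta\hat v+O(\delta^2)$ with $\hat v=J_t(x)v$. The term
$O(\delta^2)$ does not affect difference quotients. Indeed,
$y\mapsto Y_{t,\cdot}^y$ is Lipschitz into $L^p(\Omega\to C([t,T];\R^d),\Pp)$ by
\cite[Theorem 1.1(2)]{W21}, and $y\mapsto\E f(\phi_s(Y_{t,s}^y))$ is Lipschitz
for $f\in\Bb$ by \eqref{GR}. Hence
\[
\nabla_vX_{t,s}^x=J_s(X_{t,s}^x)^{-1}\nabla_{\hat v}Y_{t,s}^y,\qquad
\sigma_s^{-1}(X_{t,s}^x)\nabla_vX_{t,s}^x
=\hat\sigma_s^{-1}(Y_{t,s}^y)\nabla_{\hat v}Y_{t,s}^y.
\]
These identities transfer the moment bound and the Bismut formula.
\end{proof}

By \eqref{KH}, $X^\beta$ is unchanged when $\beta$ is modified on a null set.
The next lemma deals with the potential.

\begin{lem}\label{L2}
Assume $(H_{a,b})$. For $\beta\in\Gamma$, $V,f\in\LL$, $h\in\Bb$ and
$0\le t\le s\le T$, let
\[
w_t(x):=\E\bigg[h(X_{t,s}^{\beta,x})\e^{\int_t^sV_r(X_{t,r}^{\beta,x})\dd r}
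+\int_t^sf_\tau(X_{t,\tau}^{\beta,x})
\e^{\int_t^\tau V_r(X_{t,r}^{\beta,x})\dd r}\dd\tau\bigg].
\]
Then $w$ is bounded and
\begin{equation}\label{DU}
w_t=P_{t,s}^\beta h+R_t^\beta\big(1_{[0,s]}(f+Vw)\big).
\end{equation}
Moreover, for some $c$ depending only on $(H_{a,b})$ and $N+\|V\|_\LL$,
\begin{equation}\label{DE}
\sup_{t\le s}\|w_t-P_{t,s}^\beta h\|_{\Cb}
+\|\nabla^2(w-P_{\cdot,s}^\beta h)\|_{\LL(0,s)}
\le c\big(\|h\|_\infty+\|f\|_\LL\big).
\end{equation}
\end{lem}

\begin{proof}
By linearity we may assume $\|h\|_\infty+\|f\|_\LL\le1$. Fix $(t,x)$, write
$X_r:=X_{t,r}^{\beta,x}$, and let
\[
\xi_r:=h(X_s)\e^{\int_r^sV_\eta(X_\eta)\dd\eta}
+\int_r^sf_\tau(X_\tau)\e^{\int_r^\tau V_\eta(X_\eta)\dd\eta}\dd\tau,
\qquad r\in[t,s].
\]
Then $|\xi_r|\le\exp\int_t^s(|f_\eta|+|V_\eta|)(X_\eta)\,\dd\eta$. By \eqref{KH},
this gives $\|w\|_\infty\le c$ and
$\E\int_t^s|V_r(X_r)\xi_r|\,\dd r<\infty$. Along almost every path, $\xi$ is
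absolutely continuous with $\xi_r'=-f_r(X_r)-V_r(X_r)\xi_r$. Thus
\[
\xi_t=h(X_s)+\int_t^s\big\{f_r(X_r)+V_r(X_r)\xi_r\big\}\dd r.
\]
The Markov property gives $\E(\xi_r|\mathscr F_r)=w_r(X_r)$, so taking
expectations yields \eqref{DU}. Since $\|f+Vw\|_{\LL(0,s)}\le1+c\|V\|_\LL$,
estimate \eqref{DE} follows from \eqref{RES} with $\lambda=1$.
\end{proof}

Taking $(s,h,f)=(T,\varphi,g)$ and using \eqref{GR}, we get, for all
$\beta\in\Gamma$,
\begin{equation}\label{PSI}
\psi^\beta=P_{\cdot,T}^\beta\varphi+R^\beta(g+V\psi^\beta),\qquad
\sup_t\|\psi_t^\beta\|_{\Cb}\le M:=c\big(\|\varphi\|_{\Cb}+\|g\|_\LL\big).
\end{equation}
We now compare two drifts.

\begin{lem}\label{L3}
Assume $(H_{V,\varphi})$, $(H_{a,b})$ and $g\in\LL$. If $\lambda\ge1$ and
$c_0\lambda^{-\eps}\|V\|_\LL\le\frac12$, then
\[
[\psi^\beta-\psi^{\gamma}]_\lambda\le4c_0M\lambda^{-\eps}\|\beta-\gamma\|_\lambda,
\qquad\beta,\gamma\in\Gamma.
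\]
\end{lem}

\begin{proof}
Suppose first that $\varphi\in C_c^\infty$. As a function constant in time,
$\varphi$ belongs to $\HH(T)$, so \eqref{ITO} gives
$P_{\cdot,T}^\beta\varphi=\varphi+R^\beta(\A^\beta\varphi)$. By \eqref{PSI} and
Lemma \ref{L1}(3), we have $\psi^\beta\in\HH(T)$ and
$\A^\beta\psi^\beta=-g-V\psi^\beta$. The same holds for $\gamma$. Hence
$w:=\psi^\beta-\psi^\gamma$ belongs to $\HH(T)$, vanishes at time $T$, and
satisfies $\A^\beta w=-Vw-(\beta-\gamma)\cdot\nabla\psi^\gamma$. By \eqref{ITO},
\begin{equation}\label{KEY}
w=R^\beta\big(Vw+(\beta-\gamma)\cdot\nabla\psi^\gamma\big).
\end{equation}
Now \eqref{RES} and \eqref{PSI} give
\[
[w]_\lambda\le c_0\lambda^{-\eps}
\big(\|V\|_\LL[w]_\lambda+M\|\beta-\gamma\|_\lambda\big).
\]
Since $[w]_\lambda<\infty$, it follows that
$[w]_\lambda\le2c_0M\lambda^{-\eps}\|\beta-\gamma\|_\lambda$.

For general $\varphi\in\Cb$, mollify and cut off to obtain
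$\varphi_n\in C_c^\infty$ with $\varphi_n\to\varphi$ pointwise and
$\|\varphi_n\|_{\Cb}\le2\|\varphi\|_{\Cb}$. The corresponding differences
$w^{(n)}$ obey the last bound with $2M$ in place of $M$. They converge pointwise
to $w$, by \eqref{KH} and dominated convergence. Supremum norms and Lipschitz
constants are lower semicontinuous under pointwise convergence, so the bound
holds for $w$.
\end{proof}

\section{Proofs of Theorem \ref{T1} and Theorem \ref{T2}}

From now on $N:=\|\bar F\|_\LL$.

\begin{proof}[Proof of Theorem \ref{T1}]
For $\beta\in\Gamma$, let $\Phi(\beta):=F(\cdot,\psi^\beta,\nabla\psi^\beta)$.
The definition of $\psi^\beta$ gives $|\psi^\beta|\le k$, so
$|\Phi(\beta)|\le\bar F$ and $\Phi$ maps $\Gamma$ into itself. By $(H_{F,g}^0)$
and Lemma \ref{L3}, for large $\lambda$,
\begin{equation}\label{CON}
\|\Phi(\beta)-\Phi(\gamma)\|_\lambda
\le K\|1\|_\LL\,[\psi^\beta-\psi^\gamma]_\lambda
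\le\tfrac12\|\beta-\gamma\|_\lambda,\qquad\beta,\gamma\in\Gamma.
\end{equation}
As $\Gamma$ is a closed ball in a Banach space, $\Phi$ has a unique fixed point
$\beta^*$. Then $X^{\beta^*}$ solves \eqref{SDE}.

Conversely, let $X$ be any solution. Its function $\psi$ satisfies $|\psi|\le k$,
so $\beta:=F(\cdot,\psi,\nabla\psi)\in\Gamma$. Uniqueness for \eqref{FR} gives
$X=X^\beta$. Hence $\psi=\psi^\beta$ and $\Phi(\beta)=\beta$, so that
$\beta=\beta^*$. This proves (1). Assertions (2)--(4) now follow from
Lemma \ref{L1}(1) with $\beta=\beta^*$.

For (5), apply Lemma \ref{L2} with $\beta=\beta^*$. With $f=0$ we have
$w_t=P_{t,s}^Vh$, and \eqref{DE} and \eqref{GR} give the first two estimates.
With $h=0$, $s=T$ and $1_{[t,T]}f$ in place of $f$, we have $w=u^V(f)$ on
$[t,T]$, and \eqref{DE} gives the third.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\beta=\beta^*$ and $h_t:=P_{t,T}^\beta\varphi$. As in the proof of
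\cite[Lemma 3.3]{W}, the Markov property gives $(T-t)h_t=R_t^\beta h$. By
Lemma \ref{L1}(3), $h\in\HH(s)$ for $s<T$, and $\A^\beta h=0$ on $[0,T)$.
Applying \eqref{ITO} to functions in $C_c^\infty$ shows that
$X_{t,T}^{\beta,x}\to x$ in law as $t\uparrow T$. So $h_t\to\varphi$ pointwise,
and locally uniformly by \eqref{GR}. Now \eqref{PSI} shows that
$\psi\in\mathscr U$, $\psi_T=\varphi$ and $\A^\beta\psi=-g-V\psi$. Since
$\beta=F(\cdot,\psi,\nabla\psi)$, this is \eqref{PDE}. The estimate follows from
Theorem \ref{T1}(5), because $\psi_t=P_{t,T}^V\varphi+u_t^V(g)$.

Next, let $u\in\mathscr U$ solve \eqref{PDE}. Then
$\gamma:=F(\cdot,u,\nabla u)\in\Gamma$ and $\A^\gamma u=-g-Vu$. Letting
$s\uparrow T$ in \eqref{ITO} gives
$u=P_{\cdot,T}^\gamma\varphi+R^\gamma(g+Vu)$. Subtracting \eqref{PSI}, we obtain
\[
u-\psi^\gamma=R^\gamma\big(V(u-\psi^\gamma)\big).
\]
By \eqref{RES} with large $\lambda$, $u=\psi^\gamma$. Thus
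$\Phi(\gamma)=\gamma$, so $\gamma=\beta^*$ and $u=\psi$.
\end{proof}

\paragraph{Remark 4.1.}
The proof needs less than $(H_{F,g}^0)$. It suffices that $g,\bar F\in\LL$ and
that, for each $n$, there is $\ell_n\in\LL$ such that $F_t(x,\cdot,\cdot)$ is
$\ell_n(t,x)$-Lipschitz on $\{|r_1|\le k\wedge n,\ |r_2|\le n\}$. By \eqref{PSI},
one only has to replace $K\|1\|_\LL$ in \eqref{CON} by $\|\ell_n\|_\LL$ for some
$n\ge M$.

\end{document}
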